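\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Alexandrov-Fenchel inequalities without convexity]
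{Alexandrov-Fenchel inequalities for\\ star-shaped $k$-convex capillary hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp Alexandrov-Fenchel inequalities for star-shaped $k$-convex capillary hypersurfaces in the Euclidean half-space, for every $k$ and every contact angle $\theta\in(0,\frac\pi2]$. This is the capillary counterpart of a theorem of Guan-Li. We obtain it as the small scale limit of a theorem in hyperbolic space, where star-shapedness is assumed in a quantitative form. The proof adds to the locally constrained inverse curvature flow a term which makes the boundary curvature estimate possible. The Minkowski formulas of order higher than $k$ show that this term has an arbitrarily small effect on the monotonicity of the quermassintegrals.
\end{abstract}

\maketitle

\section{Introduction}

The Alexandrov-Fenchel inequalities say that, among convex bodies in $\RR^{n+1}$ with a given quermassintegral $\cW_l$, balls minimize $\cW_{k+1}$ for $l\le k\le n-1$. Up to a constant, $\cW_{k+1}$ is the boundary integral of the normalized $k$-th mean curvature $H_k$. It is therefore natural to replace convexity by \emph{$k$-convexity}, which means $H_1,\dots,H_k\ge0$. Guan-Li \cite{GL} did so for star-shaped domains, by an inverse curvature flow. In hyperbolic space $\HH^{n+1}$ the inequalities were proved by Wang-Xia \cite{WX} for $h$-convex domains, and very recently by Wei-Zhang \cite{WZ} for convex bodies. Brendle-Guan-Li \cite{BGL} introduced a locally constrained inverse curvature flow, which applies to star-shaped $k$-convex hypersurfaces under an additional gradient bound.

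For hypersurfaces which meet a support at a constant angle $\theta$, much less is known without convexity. Wang-Weng-Xia \cite{WWX1} defined capillary quermassintegrals in the Euclidean half-space. For convex hypersurfaces, all the inequalities between them were proved by Hu-Wei-Yang-Zhou \cite{HWYZ} when $\theta\le\frac\pi2$, and by Mei-Wang-Weng-Xia \cite{MWWX} for every $\theta$. Wang-Weng-Xia \cite{WWX2} proved the Minkowski inequality, which is the case $k=1$, for star-shaped mean convex capillary hypersurfaces. An early arXiv version of \cite{WWX2} announced inequalities for star-shaped $k$-convex hypersurfaces. The published version is confined to $k=1$, and to our knowledge the cases $2\le k\le n-1$ have remained open.

In a hyperbolic half-space, Mei-Weng \cite{MW} defined capillary quermassintegrals and compared the $n$-th one with the lower ones, for convex hypersurfaces inside a geodesic spherical cap and $\theta\le\frac\pi2$. In \cite[Remark 4.1]{MW} they proposed to reach the other indices by a flow driven by $H_k/H_{k-1}$. The recent results in a ball \cite{PS} and in a horoball \cite{GW} also assume convexity or a stronger condition.

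\medskip

The purpose of this paper is to prove capillary Alexandrov-Fenchel inequalities of every order for $k$-convex hypersurfaces. We use the Poincar\'e model $(\mathbb B^{n+1},\bar g)$, with $\bar g=4(1-|x|^2)^{-2}|dx|^2$, and put $\cH=\{x_{n+1}=0\}$ and $\cH^+=\{x_{n+1}\ge0\}$. Let $\Sigma$ be a smooth compact hypersurface, properly embedded in $\cH^+$ or in $\overline{\RR^{n+1}_+}$. We write $\wh\Sigma$ for the enclosed domain, $\wh{\p\Sigma}$ for its face in $\{x_{n+1}=0\}$, and $\nu$ for the outward unit normal of $\Sigma$.

\begin{defn}
$\Sigma$ is a capillary hypersurface with contact angle $\theta$ if $\nu$ makes the angle $\theta$ with $E_{n+1}=(0,\dots,0,1)$ along $\p\Sigma$. It is star-shaped if the origin is an interior point of $\wh{\p\Sigma}$ and the position vector has positive normal component everywhere on $\Sigma$.
\end{defn}

The model hypersurfaces are the caps
\[
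\cC_{\theta,r}=\{x:\ |x+r\cos\theta E_{n+1}|=r,\ x_{n+1}\ge0\},
\]
where $r\sin\theta<1$ in the hyperbolic case. By a \emph{spherical cap} we mean the image of some $\cC_{\theta,r}$ under an isometry of the half-space. The Euclidean quermassintegrals of \cite{WWX1} are $\cV_{0,\theta}=|\wh\Sigma|$, $\cV_{1,\theta}=\frac1{n+1}(|\Sigma|-\cos\theta|\wh{\p\Sigma}|)$ and
\[
\cV_{j+1,\theta}(\wh\Sigma)=\frac1{n+1}\Big(\int_\Sigma H_j-\frac{\cos\theta\sin^j\theta}{n}\int_{\p\Sigma}\wh H_{j-1}\Big),\qquad 1\le j\le n-1,
\]
where $\wh H_j$ is the normalized $j$-th mean curvature of $\p\Sigma$ in the supporting hyperplane. On caps, $\cV_{j,\theta}(\wh{\cC_{\theta,r}})=b_\theta r^{n+1-j}$ with $b_\theta=|\wh{\cC_{\theta,1}}|$.

\begin{thm}\label{thmE}
Let $1\le k\le n-1$ and $\theta\in(0,\frac\pi2]$. If $\Sigma\subset\overline{\RR^{n+1}_+}$ is a star-shaped $k$-convex capillary hypersurface with contact angle $\theta$, then
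\begin{equation}\label{AFE}
\Big(\frac{\cV_{k+1,\theta}(\wh\Sigma)}{b_\theta}\Big)^{\frac1{n-k}}\ge
\Big(\frac{\cV_{l,\theta}(\wh\Sigma)}{b_\theta}\Big)^{\frac1{n+1-l}},\qquad 0\le l\le k .
\end{equation}
Spherical caps are the only cases of equality.
\end{thm}

The first new case, $k=2$, bounds the total scalar curvature by the capillary area.

\begin{cor}\label{cor}
Let $n\ge3$, and let $\Sigma$ be as in Theorem \ref{thmE} with $k=2$. Then
\[
\int_\Sigma H_2-\frac{\cos\theta\sin^2\theta}{n}\int_{\p\Sigma}\wh H_1\ge
\big((n+1)b_\theta\big)^{\frac2n}\big(|\Sigma|-\cos\theta|\wh{\p\Sigma}|\big)^{\frac{n-2}n}.
\]
\end{cor}

We deduce Theorem \ref{thmE} from a result in $\HH^{n+1}$. Put $\cW_0^\cH=|\wh{\p\Sigma}|$ and $\cW^\cH_{j+1}=\frac1n\int_{\p\Sigma}\wh H_j-\frac j{n+1-j}\cW^\cH_{j-1}$. The quermassintegrals of \cite{MW} are given by $\cA_{0,\theta}=|\wh\Sigma|$ and
\begin{equation}\label{defA}
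\cA_{j+1,\theta}=\frac1{n+1}\Big(\int_\Sigma H_j-\cos\theta\sin^j\theta\,\cW_j^\cH\Big)-\frac j{n+2-j}\cA_{j-1,\theta},\qquad 0\le j\le n-1 .
\end{equation}
The functions $f_{j,\theta}(r)=\cA_{j,\theta}(\wh{\cC_{\theta,r}})$ increase strictly from $0$. With $D$ the connection of $\bar g$, set
\[
V=\frac{1+|x|^2}{1-|x|^2},\qquad z=\frac{2x_{n+1}}{1-|x|^2},\qquad v=D_\nu V=\bar g(x,\nu),\qquad w=D_\nu z,
\]
\[
\ell_0=1-w\cos\theta,\qquad \ell=V\ell_0+zv\cos\theta .
\]
If $\nu^*$ is the Euclidean unit normal reflected in the hyperplane $x^\perp$, then $\ell-\ell_0=(V-1)(1-\nu^*_{n+1}\cos\theta)$. For $\theta\le\frac\pi2$ this gives
\begin{equation}\label{m}
(1-\cos\theta)(V-1)\le\ell-\ell_0\le(1+\cos\theta)(V-1).
\end{equation}

\begin{thm}\label{thmH}
Let $1\le k\le n-1$ and $\theta\in(0,\frac\pi2]$, and let $\Sigma\subset\cH^+$ be a star-shaped $k$-convex capillary hypersurface with contact angle $\theta$. Suppose that for some $R<1/\sin\theta$,
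\begin{equation}\label{cond}
\Sigma\subset\wh{\cC_{\theta,R}}\quad\text{and}\quad \ell-\ell_0<\beta_R\,v,\qquad
\beta_R:=\Big[(1-\cos\theta)\Big(\frac1{R^2\sin^2\theta}-\cos\theta\Big)\Big]^{\frac12}.
\end{equation}
Then
\begin{equation}\label{AFH}
\cA_{k+1,\theta}(\wh\Sigma)\ge (f_{k+1,\theta}\circ f_{l,\theta}^{-1})\big(\cA_{l,\theta}(\wh\Sigma)\big),\qquad 1\le l\le k .
\end{equation}
Spherical caps are the only cases of equality.
\end{thm}

Condition \eqref{cond} involves no curvature, and it plays the role of the gradient bound in \cite{BGL}. For $\theta=\frac\pi2$ it reads $v>R(V-1)$. By \eqref{m}, every star-shaped hypersurface satisfies it after a sufficiently strong Euclidean contraction. This is why it disappears in Theorem \ref{thmE}.

The natural flow for these problems has normal speed $\ell H_{k-1}/H_k-v$, as in \cite{BGL,WWX1,MW}. The obstacle is the curvature estimate at the boundary. There the conormal derivative of the largest principal curvature contains a multiple of $-H_{k+1}/H_{k-1}$. This term is harmless on a convex hypersurface, but on a $k$-convex one it can be quadratic in the curvature.

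We do not prove that this flow stays smooth. Instead, let $\tau_j$ be the least amount that must be added to all principal curvatures to make them $j$-convex. We add to the speed a smoothing of
\[
\frac{\tau_{k+1}}{L_{k+1}}+\dots+\frac{\tau_n}{L_n},\qquad 1\ll L_{k+1}\ll\dots\ll L_n .
\]
A bound for the speed now bounds the principal curvatures from below, which controls the bad boundary term. Since the new term is convex and homogeneous of degree one, it creates no other. The price is an error in the monotonicity of $\cA_{k+1,\theta}$ which need not be small pointwise. The main point, Proposition \ref{key}, is that the Minkowski formulas of orders $k+1,\dots,n$ make its integral small. Our curvature estimates depend on the $L_j$, so we conclude by a semicontinuity argument which needs only $C^0$ closeness to a cap.

\medskip

\textbf{The article is organized as follows.} Section \ref{sec2} collects the algebraic and geometric facts and proves the semicontinuity of the quermassintegrals. Section \ref{sec3} studies the modified flow. Section \ref{sec4} proves Theorems \ref{thmH} and \ref{thmE}.

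\section{Capillary hypersurfaces and quermassintegrals}\label{sec2}

Throughout, $c=\cos\theta\ge0$ and $s=\sin\theta$, and we drop $\theta$ from the subscripts.

\subsection{Elementary symmetric functions}
Let $\sigma_j=\binom njH_j$ be the elementary symmetric functions on $\RR^n$, with $\sigma_{n+1}=0$. Let $\Gamma_j=\{\sigma_1,\dots,\sigma_j>0\}$ be G\aa rding's convex cone \cite{Ga}. A hypersurface is $k$-convex if its principal curvatures $\kappa$ lie in $\overline\Gamma_k$, and \emph{strictly} $k$-convex if $\kappa\in\Gamma_k$. We write $\kappa+t$ for $(\kappa_1+t,\dots,\kappa_n+t)$, so that
\begin{equation}\label{binom}
H_j(\kappa+t)=\sum_{i=0}^j\binom jit^{j-i}H_i(\kappa).
\end{equation}
Newton's inequalities $H_{j-1}H_{j+1}\le H_j^2$ hold on all of $\RR^n$. The quotient $q_j=H_j/H_{j-1}$ is concave and strictly increasing on $\Gamma_j$; see \cite[Chapter XV]{Lie}. Put $G=1/q_k$ and $G^i=-\p G/\p\kappa_i>0$. On $\Gamma_k$ we have
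\begin{equation}\label{G}
\begin{gathered}
G^2\le\sum G^i\le kG^2,\qquad \sum G^i\kappa_i=G,\\
\sum G^i\kappa_i^2=n-k+1-(n-k)G\frac{H_{k+1}}{H_k}\ge1 .
\end{gathered}
\end{equation}

\begin{lem}\label{alg}
Let $1\le j\le n$.
\begin{enumerate}
\item If $\lambda\in\Gamma_{j-1}$ and $t\ge0$, then $q_j(\lambda+t)\ge q_j(\lambda)+t$.
\item If $\lambda\in\Gamma_j$ and $0\le t<q_j(\lambda)/j$, then $\lambda-t\in\Gamma_j$.
\item If $\lambda\in\p\Gamma_j$ and $N=-\min_i\lambda_i$, then $-\sigma_{j+1}(\lambda)\le C(n)N^2\sigma_{j-1}(\lambda)$.
\end{enumerate}
\end{lem}

\begin{proof}
The derivative of $t\mapsto q_j(\lambda+t)$ is $j-(j-1)H_jH_{j-2}/H_{j-1}^2$. It is at least $1$ on $\Gamma_{j-1}$, which gives (1). It is at most $j$ on $\Gamma_j$, where also $H_j\ge q_j^j$. This gives (2).

For (3), note that $N\ge0$. We first show that
\begin{equation}\label{Nsig}
N\sigma_{i-1}\le i\sigma_i\quad\text{on }\overline\Gamma_{i+1}.
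\end{equation}
By continuity we may assume $\lambda\in\Gamma_{i+1}$ and $\lambda_n=-N<0$. Let $\sigma_a'$ refer to $(\lambda_1,\dots,\lambda_{n-1})\in\Gamma_i$. Since $\sigma_{i+1}>0$, we have $N\sigma_i'<\sigma_{i+1}'$, so Newton's inequality gives $N\sigma'_{i-1}\le\frac i{i+1}\sigma_i'$. Hence $\sigma_i=\sigma_i'-N\sigma'_{i-1}\ge\frac Ni\sigma'_{i-1}\ge\frac Ni\sigma_{i-1}$. Now expand $\sigma_{j+1}(\lambda+N)\ge0$, and use $\sigma_j(\lambda)=0$ and \eqref{Nsig} for $i\le j-1$.
\end{proof}

\subsection{Capillary hypersurfaces in $\HH^{n+1}$}
Let $g=\la\cdot,\cdot\ra$, $\n$ and $h$ be the metric, connection and second fundamental form of a capillary hypersurface $\Sigma\subset\cH^+$. Every linear combination $U$ of $V$ and $z$ satisfies $D^2U=U\bar g$. With $u=D_\nu U$, it follows that
\begin{equation}\label{U}
\n u=h(\n U),\qquad \n^2U=Ug-uh,\qquad \n^2u=\n_{\n U}h+Uh-uh^2 .
\end{equation}
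Moreover,
\begin{equation}\label{gram}
|\n V|^2=V^2-1-v^2,\qquad \la\n V,\n z\ra=Vz-vw,\qquad |\n z|^2=1+z^2-w^2 .
\end{equation}
The Killing field $Y_{n+1}=VDz-zDV$ has squared length $V^2-z^2$, and $\ell=V-c\,\bar g(Y_{n+1},\nu)$. If $Y$ denotes its tangential part, then
\begin{equation}\label{ell}
\ell\ge(1-c)V>0,\qquad c^2|Y|^2\le V^2-(V-\ell)^2\le2V\ell .
\end{equation}
Put $\zeta=\ell_0\n V+cv\n z$. From \eqref{U} and \eqref{gram} we get
\begin{gather}
\n\ell=\zeta-c\,h(Y),\qquad \n^2\ell=-c\n_Yh+(V-\ell)h^2-vh+\ell g,\label{dell}\\
\la\zeta,\n V\ra=V\ell-\ell_0-v^2,\qquad \la\zeta,\n z\ra=z\ell-vw+cv,\qquad |\zeta|^2=\ell^2-\ell_0^2-s^2v^2 .\label{zeta}
\end{gather}

Along $\p\Sigma$ let $\mu$ be the outward conormal and $\bar\nu$ the outward normal in $\cH$. Then $\nu=s\bar\nu+cDz$ and $\mu=c\bar\nu-sDz$. We use the following facts from \cite[Section 2]{MW}; part (2) is due to Chen-Pyo \cite{CP}.

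\begin{prop}\label{known}
\begin{enumerate}
\item $\mu$ is a principal direction, with curvature $\kappa_\mu$. The other principal curvatures $\kappa_\alpha$ are $s$ times those of $\p\Sigma\subset\cH$, and
\begin{equation}\label{bdryh}
\n_\mu h_{\alpha\alpha}=\cot\theta\,\kappa_\alpha(\kappa_\mu-\kappa_\alpha).
\end{equation}
\item For $1\le j\le n$,
\begin{equation}\label{mink}
\int_\Sigma vH_j=\int_\Sigma\ell H_{j-1}.
\end{equation}
\item The cap $\cC_r$ is umbilical with curvature $\lambda(r)=\frac{1+s^2r^2}{2r}$, and $\ell=\lambda(r)v$ on it.
\item The normal speed $f$ of a smooth family of capillary hypersurfaces satisfies
\begin{equation}\label{robin}
\n_\mu f=\cot\theta\,\kappa_\mu f\quad\text{on }\p\Sigma_t,
\end{equation}
and $\frac d{dt}\cA_j=\frac{n+1-j}{n+1}\int_{\Sigma_t}fH_j$ for $0\le j\le n$.
\end{enumerate}
\end{prop}

By \eqref{U}, the functions $v$, $\ell_0$ and $\ell$ satisfy the boundary condition \eqref{robin} as well.

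\subsection{Quermassintegrals near a cap}
The next statement is in the spirit of the weak continuity of Hessian measures \cite{TW}.

\begin{prop}\label{semi}
Fix $c_0>0$ and $0<r_0<R_1<1/s$. Let $\Sigma$ be a strictly $k$-convex star-shaped capillary hypersurface with $v\ge c_0$, lying between $\cC_r$ and $\cC_{e^\eta r}$ for some $r\in[r_0,R_1]$. Then, as $\eta\to0$ and uniformly in $\Sigma$,
\[
\cA_j(\wh\Sigma)=f_j(r)+o(1)\quad(j\le k),\qquad \cA_{k+1}(\wh\Sigma)\ge f_{k+1}(r)-o(1).
\]
\end{prop}

\begin{proof}
The Newton tensors $T_j=\p\sigma_{j+1}/\p h$ are divergence free, satisfy $T_j=\sigma_jg-T_{j-1}h$, and are positive for $j\le k-1$. On $\p\Sigma$ we have $T_j\mu=s^j\binom{n-1}j\wh H_j\mu$, so $\p\Sigma$ is strictly $(k-1)$-convex. Its support function in $\cH$ is $v/s$. Since $v\ge c_0$, the divergence theorem bounds $|\Sigma|$ and $|\p\Sigma|$. Then \eqref{mink} and its analogue for closed hypersurfaces give
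\begin{equation}\label{mass}
\int_\Sigma H_j\le C\quad(j\le k),\qquad \int_{\p\Sigma}\wh H_j\le C\quad(j\le k-1).
\end{equation}

Let $\lambda=\lambda(r)$, $\gamma=\lambda-s^2r$, $U=\gamma V+cz$ and $u=D_\nu U$. Then $\cC_r=\{U=\lambda\}$ and $|DU|^2=1+U^2-\lambda^2$. On $\Sigma$ we therefore have
\[
U=\lambda+O(\eta),\qquad |\n U|^2=1-u^2+O(\eta).
\]
Since $\bar g(DV,\nu+DU)=v+VU-\gamma\ge s^2r_0-O(\eta)$, the function $1+u$ has a uniform positive lower bound. For the closed hypersurface $\p\Sigma\subset\cH$ the same statements hold with $U/s$, $\lambda/s$ and $\hat u=D_{\bar\nu}U/s$ in place of $U$, $\lambda$ and $u$. Along $\p\Sigma$,
\begin{equation}\label{uhat}
1-u=s^2(1-\hat u),\qquad \n_\mu U=-cs(1-\hat u).
\end{equation}

By \eqref{U},
\begin{equation}\label{div}
\operatorname{div}(T_j\n U)=(n-j)U\sigma_j-(j+1)u\sigma_{j+1}.
\end{equation}
Multiply by $U-\lambda$, integrate by parts and use \eqref{mass}. This gives
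\begin{equation}\label{cacc}
\int_\Sigma T_j(\n U,\n U)=O(\eta),\qquad 0\le j\le k-1 .
\end{equation}
Fix an even integer $N$ with $N(1+u)\ge n+1$ and $N(1+\hat u)\ge n+1$, and put $\phi(u)=(1-u)^N$. For $1\le j\le k-1$,
\begin{align*}
\operatorname{div}(\phi T_{j-1}\n U)={}&-\phi\,[N(1+u)+ju]\sigma_j+(n-j+1)\phi U\sigma_{j-1}\\
&-\phi'T_j(\n U,\n U)+O(\eta)\sigma_j .
\end{align*}
With \eqref{uhat} and \eqref{cacc} we obtain
\[
\int_\Sigma\phi(u)H_j\le C\int_\Sigma\phi(u)H_{j-1}+C\int_{\p\Sigma}\phi(\hat u)\wh H_{j-1}+O(\eta).
\]
Also $\int_\Sigma\phi(u)=O(\eta)$, by \eqref{cacc} with $j=0$. Apply this argument first to $\p\Sigma$, with $k-1$ in place of $k$ and no boundary terms, and then to $\Sigma$. By induction on $j$ and H\"older's inequality,
\begin{equation}\label{normals}
\int_{\p\Sigma}|1-\hat u|\wh H_j=o(1)\quad(j\le k-2),\qquad \int_\Sigma|1-u|H_j=o(1)\quad(j\le k-1).
\end{equation}

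The divergence theorem in $\wh\Sigma$ and in $\wh{\p\Sigma}$ gives $\int_\Sigma u=|\cC_r|+o(1)$ and $\int_{\p\Sigma}\hat u=|\p\cC_r|+o(1)$. Integrating \eqref{div} and its analogue on $\p\Sigma$ gives, for $j\ge1$,
\[
\int_{\p\Sigma}\hat u\wh H_j=\int_{\p\Sigma}\frac Us\wh H_{j-1},\qquad
\int_\Sigma uH_j=\int_\Sigma UH_{j-1}+\frac{cs^j}n\int_{\p\Sigma}(1-\hat u)\wh H_{j-1}.
\]
By \eqref{normals} and induction, each of the integrals
\[
\int_{\p\Sigma}\wh H_j\ \ (j\le k-2),\qquad \int_{\p\Sigma}\hat u\wh H_{k-1},\qquad \int_\Sigma H_j\ \ (j\le k-1)
\]
differs by $o(1)$ from its value on $\cC_r$. Finally, $u\le1+O(\eta)$ and $H_k>0$, so
\[
\int_\Sigma H_k-\frac{cs^k}n\int_{\p\Sigma}\wh H_{k-1}\ge\lambda\int_\Sigma H_{k-1}-\frac{cs^k}n\int_{\p\Sigma}\hat u\wh H_{k-1}-O(\eta).
\]
On $\cC_r$ this is an equality without the error term. The assertion now follows from \eqref{defA}.
\end{proof}

\section{A modified locally constrained inverse curvature flow}\label{sec3}

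For $\kappa\in\RR^n$ let
\[
\tau_j(\kappa)=\min\{t\ge0:\ \kappa+t\in\overline\Gamma_j\}.
\]
Each $\tau_j$ is symmetric, convex, non-increasing and homogeneous of degree one, and $\tau_j(\kappa-1)\le\tau_j(\kappa)+1$. Also $\tau_j\le\tau_{j+1}$ and $\tau_n=\max(0,-\min_i\kappa_i)$. Let $\eps\in(0,1)$, and let $L_{k+1}\le\dots\le L_n$ be positive numbers with
\begin{equation}\label{Lj}
\sum_{j=k+1}^nL_j^{-1}\le\eps .
\end{equation}
Fix a smooth symmetric probability density $\varrho$ supported in $[0,1]^n$, and define
\[
P_0=\sum_{j=k+1}^n\frac{\tau_j}{L_j},\qquad P(\kappa)=\eps+\int P_0(\kappa-y)\varrho(y)\,dy .
\]
Being smooth, symmetric and convex, $P$ defines a smooth convex function of $h$. We consider capillary hypersurfaces $\Sigma_t\subset\cH^+$ with contact angle $\theta$ which move by
\begin{equation}\label{flow}
(\p_tx)^\perp=f\nu,\qquad f=\ell G+P-v,\qquad G=\frac{H_{k-1}}{H_k}.
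\end{equation}

\begin{prop}\label{mono}
Along a strictly $k$-convex solution of \eqref{flow}, $\cA_l$ is non-decreasing for $1\le l\le k$, and $\frac d{dt}\cA_{k+1}\le\int_{\Sigma_t}PH_{k+1}^+$, where $H^+_{k+1}=\max(H_{k+1},0)$.
\end{prop}

\begin{proof}
By \eqref{mink}, $\int fH_j=\int\ell(GH_j-H_{j-1})+\int PH_j$. Newton's inequalities give $GH_j\ge H_{j-1}$ for $j\le k$ and $GH_{k+1}\le H_k$. Now use Proposition \ref{known} (4).
\end{proof}

The goal of this section is the following result.

\begin{thm}\label{thmF}
Let $\Sigma_0$ be as in Theorem \ref{thmH} and strictly $k$-convex. There are $c_0>0$ and $0<r_0<R_1<1/s$, depending only on $\Sigma_0$, with the following property. For every $\eta\in(0,1)$ one can choose $\eps$ and the $L_j$ so that \eqref{flow} deforms $\Sigma_0$ into a strictly $k$-convex star-shaped hypersurface $\Sigma'$ such that
\begin{enumerate}
\item $v\ge c_0$ on $\Sigma'$, and $\Sigma'$ lies between $\cC_r$ and $\cC_{e^\eta r}$ for some $r\in[r_0,R_1]$;
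\item $\cA_l(\wh{\Sigma'})\ge\cA_l(\wh{\Sigma_0})$ for $1\le l\le k$, and $\cA_{k+1}(\wh{\Sigma'})\le\cA_{k+1}(\wh{\Sigma_0})+\eta$.
\end{enumerate}
\end{thm}

We first record the properties of $P$. Put $p^i=-\p P/\p\kappa_i\ge0$ and $P_*=P+\sum p^i\kappa_i$.

\begin{lem}\label{P}
We have
\[
P_0+\eps\le P\le P_0+2\eps,\quad \eps\le P_*\le2\eps,\quad \sum p^i\le\eps,\quad \sum p^i\kappa_i^2\le C(n)(1+\tau_n)^2 .
\]
\end{lem}

\begin{proof}
The first claim holds because $\tau_j(\kappa)\le\tau_j(\kappa-y)\le\tau_j(\kappa)+1$ for $y\in[0,1]^n$. For almost every $\kappa$, either $d\tau_j(\kappa)=0$, or $\tau_j(\kappa)$ is a positive simple root of $t\mapsto\sigma_j(\kappa+t)$. In the second case put $\lambda=\kappa+\tau_j\in\p\Gamma_j$. Then
\[
|\p_i\tau_j|=\frac{\p_i\sigma_j(\lambda)}{(n-j+1)\sigma_{j-1}(\lambda)},\quad \sum_i|\p_i\tau_j|=1,\quad
\sum_i|\p_i\tau_j|\lambda_i^2=\frac{-(j+1)\sigma_{j+1}(\lambda)}{(n-j+1)\sigma_{j-1}(\lambda)} .
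\]
By Lemma \ref{alg} (3), $\sum_i|\p_i\tau_j|\kappa_i^2\le C\tau_n^2$. Convolution gives the last two claims. Finally, Euler's identity for $P_0$ gives $P_*=\eps+\int\sum_i|\p_iP_0(\kappa-y)|\,y_i\,\varrho(y)\,dy$, which lies in $[\eps,2\eps]$.
\end{proof}

\subsection{Scalar equation}
Let $\cC=\cC_1\subset\RR^{n+1}$. A star-shaped hypersurface has the form $\{e^{\varphi(\xi)}\xi:\xi\in\cC\}$, and the constant functions $\varphi=\log r$ give the caps $\cC_r$. As in \cite[Section 3.1]{MW}, the flow becomes the equation $\p_t\varphi=f/v$ with an oblique boundary condition. It is parabolic where $\kappa\in\Gamma_k$, and convex in the Hessian of $\varphi$.

We use the standard theory of such problems \cite{Dong}, \cite[Chapter XIV]{Lie}. A solution exists for a short time, is of class $C^{2+\alpha,1+\alpha/2}$ up to $t=0$, and is smooth for $t>0$. It continues as long as $\Sigma_t$ stays in a compact subset of $\mathbb B^{n+1}\setminus\{0\}$, $v$ has a positive lower bound, and $\kappa$ stays in a compact subset of $\Gamma_k$.

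We shall use one consequence of the boundary condition:
\begin{equation}\label{tangent}
d\varphi=0\ \text{ at every critical point of }\varphi|_{\p\cC}.
\end{equation}
Indeed, at such a point $\p\Sigma$ is tangent to the boundary of a cap, and the two contact angles agree.

\subsection{Evolution equations}
Let $\p_t$ be the time derivative along normal trajectories. Let $a^{ij}=-\p f/\p h_{ij}$, whose eigenvalues are $a^i=\ell G^i+p^i>0$, and put $a_m=\sum_ia^i\kappa_i^m$ for $m=0,1,2$. By \eqref{G},
\begin{equation}\label{a}
a_0\ge\ell G^2,\qquad a_1=\ell G-P+P_*,\qquad a_2\ge\ell .
\end{equation}
With $B=\n V+cGY$, define
\[
\cL=\p_t-a^{ij}\n_i\n_j-\n_B,\qquad \cJ=\cL-(a_2-a_0+Gv-V).
\]

\begin{prop}\label{evol}
Along \eqref{flow} we have $\cJ f=0$ and
\begin{align*}
\cJ v&=va_0-Va_1+G\ell_0+PV,\\
\cJ\ell&=va_1-Va_2+\ell_0+Pv,\\
\cJ\ell_0&=\ell_0a_0+cza_1-a_2-s^2Gv+\ell-czP .
\end{align*}
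\end{prop}

\begin{proof}
Recall that $\p_t\nu=-\n f$ and $\p_th^i_j=-\n^i\n_jf-f((h^2)^i_j-\delta^i_j)$. For $U$ and $u$ as in \eqref{U} it follows that
\[
\p_tU=fu,\qquad \p_tu=fU-\la\n U,\n f\ra,\qquad \p_t\ell=fv+c\la Y,\n f\ra .
\]
Differentiating \eqref{flow} in time now gives $\cJ f=0$. By \eqref{U} and \eqref{dell},
\[
\n f=-a^{ij}\n h_{ij}+G\zeta-h(B).
\]
Together with the Hessians in \eqref{U} and \eqref{dell}, this yields
\begin{align*}
\cL u&=(f-a_1)U+a_2u-G\la\zeta,\n U\ra,\\
\cL\ell&=(f+a_1)v-(V-\ell)a_2-\ell a_0-\la\zeta,\n V\ra .
\end{align*}
The three formulas follow on taking $U=V$ and $U=z$ and inserting \eqref{zeta}.
\end{proof}

We use the maximum principle in the following form.

\begin{lem}\label{mp}
Suppose that $\chi$ satisfies \eqref{robin} for $t>0$, that $\chi>0$ at $t=0$, and that $\cJ\chi>0$ wherever $\chi=0$. Then $\chi$ remains positive.
\end{lem}

\begin{proof}
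At a first zero we have $\n\chi=0$; on the boundary this follows from \eqref{robin}. Hence $\n^2\chi\ge0$ and $\p_t\chi\le0$ there. Thus $\cJ\chi\le0$, a contradiction.
\end{proof}

\subsection{A priori estimates}
Since the inequality in \eqref{cond} is strict, we can fix $R_1\in(R,1/s)$ and $\beta_0<\beta_{R_1}$ such that $\ell-\ell_0<\beta_0v$ on $\Sigma_0$. Fix also $r_0\in(0,R_1)$ with $\cC_{r_0}\subset\wh{\Sigma_0}$.

Let $T>0$ be given. In this subsection $t\le T$, and $\eps$ is smaller than a constant which depends only on $\Sigma_0$ and $T$. The $L_j$ are arbitrary subject to \eqref{Lj}.

\begin{prop}\label{C1}
The function $\min\varphi(\cdot,t)$ is non-decreasing, and $\Sigma_t$ lies between $\cC_{r_0}$ and $\cC_{R_1}$. Moreover $v\ge c_0$, where $c_0>0$ depends only on $\Sigma_0$.
\end{prop}

\begin{proof}
By \eqref{tangent}, $\Sigma_t$ is tangent to a cap $\cC_r$ at each extremum of $\varphi$, so $\ell=\lambda(r)v$ there. At a minimum $\kappa_i\le\lambda(r)$, hence $f>0$. At a maximum $\kappa_i\ge\lambda(r)$, hence $P_0=0$ and $f\le2\eps$. This proves the first two assertions when $\eps T$ is small.

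Let $\beta=\beta_0+\sqrt\eps\,t\le\beta_{R_1}$. We apply Lemma \ref{mp} to $\chi=\ell_0+\beta v-\ell$. Put $\omega=\beta V-cz$. At a zero of $\chi$, the function $v$ has a uniform positive lower bound by \eqref{m}, and
\[
v\omega=V(\ell-\ell_0)-czv=(V-1)\ell .
\]
In particular $0\le\omega\le\beta V$. At such a point Proposition \ref{evol} gives
\[
\cJ\chi=\ell a_0-(\omega+v)a_1+(V-1)a_2+G(\beta\ell_0-s^2v)+\beta v+P(\omega-v)+\sqrt\eps\,v .
\]
By \eqref{a} and Lemma \ref{P},
\[
\cJ\chi\ge I+2\omega P-C\eps+\sqrt\eps\,v,\qquad I:=(\ell G-v)(\ell G-\omega)+G(\beta\ell_0-s^2v)+\beta v .
\]
It suffices to show that $I\ge0$. Using $\beta v=\ell-\ell_0$ in \eqref{zeta}, we find
\[
\la\zeta,\n\omega\ra=\ell(\omega-v)-\beta\ell_0+s^2v,\qquad |\zeta|^2=\beta v(\ell+\ell_0)-s^2v^2 .
\]
With $y=\ell G-v$, this means that
\[
\ell I=\ell y^2-y\la\zeta,\n\omega\ra+|\zeta|^2 .
\]
So $I\ge0$ provided that $|\n\omega|^2\le4\ell$. Now $D_\nu\omega=\beta v-cw=\ell-1$. Therefore \eqref{gram} and \eqref{ell} give
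\[
4\ell-|\n\omega|^2=(\ell+1)^2-c^2+\beta^2-\omega^2
\ge(V^2-1)\Big[(1-c)\Big(\frac{V+1}{V-1}-c\Big)-\beta^2\Big].
\]
Inside $\cC_{R_1}$ we have $\frac{V+1}{V-1}=|x|^{-2}\ge(sR_1)^{-2}$, so the bracket is at least $\beta_{R_1}^2-\beta^2\ge0$. Thus $\chi>0$, and \eqref{m} gives the lower bound for $v$.
\end{proof}

\begin{prop}\label{speed}
There is $K\ge1$, depending only on $\Sigma_0$ and $T$, such that
\begin{equation}\label{K}
K^{-1}\le G+P_0\le K,\qquad K^{-1}\le v\le K,\qquad \ell\le K,\qquad |\Sigma_t|\le K .
\end{equation}
\end{prop}

\begin{proof}
The bounds for $v$, $\ell$ and $|\Sigma_t|$ follow from Proposition \ref{C1}. By Proposition \ref{evol} and \eqref{a},
\[
\cJ v\ge v\ell G^2-G(V\ell-\ell_0)+2PV-C\eps,\qquad \cJ\ell\le v\ell G-(V\ell-\ell_0)+C\eps .
\]
In particular $\cJ v\ge-C$. So Lemma \ref{mp} applies to $Ae^{At}v-f$, with $A$ large depending only on $\Sigma_0$. This bounds $f+v=\ell G+P$ from above.

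For the lower bound, fix $0<b_0<\min(1,\min_{\Sigma_0}G)$, and put $b=b_0-\sqrt\eps\,t\ge b_0/2$ and $\chi=f+v-b\ell$. At a zero of $\chi$ we have $b-G=P/\ell$, and so $G\le1$. Since $V\ell\ge\ell_0$ and $v\le V$,
\[
\cJ\chi\ge\frac P\ell(V\ell-\ell_0-v\ell G)+2PV-C\eps+\sqrt\eps\,\ell>0 .
\]
Hence $G+P/\ell\ge b_0/2$. As $P\le P_0+2\eps$, the claim follows.
\end{proof}

The next estimate is the reason for introducing $P$.

\begin{prop}\label{C2}
We have $|h|\le C$, where $C$ depends on $\Sigma_0$, $T$, $\eps$ and $L_n$. Consequently the flow exists on $[0,T]$.
\end{prop}

\begin{proof}
By \eqref{K}, $\tau_n\le KL_n$, so the principal curvatures are bounded below. Expanding $H_{k+1}(\kappa+\tau_n)\ge0$ and using $H_i\le G^{k-i}H_k$ for $i\le k$, we get $-H_{k+1}\le CH_k$. Then \eqref{G} and Lemma \ref{P} show that
\begin{equation}\label{a2}
a_0+|a_1|+a_2\le C .
\end{equation}
Let $\kappa_1$ be the largest principal curvature. Suppose that the maximum of $\kappa_1+z$ up to a time $t_0>0$ is attained at time $t_0$, at a point where $\kappa_1$ is large. Let $e_1$ be a corresponding principal direction. As usual we may compute with $h^1_1+z$.

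Suppose first that the point is on the boundary. Since $\n_\mu z=-s$, we have $\n_\mu h_{11}>0$. We may take $e_1$ tangent to $\p\Sigma_t$ or equal to $\mu$. The first case contradicts \eqref{bdryh}, because $\cot\theta\ge0$. In the second case, since $f$, $\ell$ and $v$ all satisfy \eqref{robin},
\[
\sum_ia^i\n_\mu h_{ii}=-\cot\theta\,\kappa_1P .
\]
Inserting \eqref{bdryh} and \eqref{a}, we get
\begin{equation}\label{normal}
a^1\n_\mu h_{11}=\cot\theta\,\big[a_2-\kappa_1(a_1+P)\big]=\cot\theta\,\big[a_2-\kappa_1(\ell G+P_*)\big].
\end{equation}
By \eqref{a2} and $P_*\ge\eps$, this is non-positive for large $\kappa_1$, again a contradiction.

So the point is interior. The concavity of $1/G$ and the convexity of $P$ give
\begin{align*}
\ell\n_1\n_1G+2\n_1\ell\,\n_1G+\n_1\n_1P&\ge-a^{ij}\n_1\n_1h_{ij}+\frac{2\ell}G(\n_1G)^2+2\n_1\ell\,\n_1G\\
&\ge-a^{ij}\n_1\n_1h_{ij}-\frac G{2\ell}(\n_1\ell)^2 .
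\end{align*}
Simons' identity reads
\[
a^{ij}\n_1\n_1h_{ij}=a^{ij}\n_i\n_jh_{11}+(a_2+a_0)\kappa_1-a_1(\kappa_1^2+1).
\]
Substitute these, with \eqref{U} and \eqref{dell}, into $\p_th_1^1=-\n_1\n_1f-f(\kappa_1^2-1)$. By \eqref{a2} the result is
\[
\cL h^1_1\le-(a_1+P+GV)\kappa_1^2+\frac G{2\ell}(\n_1\ell)^2+C(1+\kappa_1).
\]
By \eqref{dell} and \eqref{ell}, $(\n_1\ell)^2\le2V\ell\kappa_1^2+C(1+\kappa_1)$. Moreover $a_1+P\ge\eps$, and $\cL z=(f+a_1)w-a_0z-\n_Bz$ is bounded. Hence
\[
0\le\cL(h^1_1+z)\le-\eps\kappa_1^2+C(1+\kappa_1),
\]
which bounds $\kappa_1$. Since $H_k\ge G^{-k}\ge K^{-k}$, the curvature stays in a compact subset of $\Gamma_k$.
\end{proof}

\subsection{The integral estimate}
We now bound the error in Proposition \ref{mono}. It is essential that $K$ in \eqref{K} does not depend on $\eps$ or on the $L_j$.

\begin{prop}\label{key}
Given $K\ge1$ and $\eps\in(0,1)$, there are $L_{k+1}\le\dots\le L_n$ satisfying \eqref{Lj} such that
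\[
\int_\Sigma PH_{k+1}^+\le C(n,K)\,\eps
\]
for every strictly $k$-convex capillary hypersurface $\Sigma$ which satisfies \eqref{K}.
\end{prop}

\begin{proof}
In this proof $C$ depends only on $n$ and $K$. Put $M_k=1$ and $M_j=2KL_j$ for $j>k$, and define
\[
S_j=H_j(\kappa+M_j)\quad(k\le j\le n),\qquad \Theta=\sum_{j=k+1}^n\frac{\tau_jS_{j-1}}{L_j}.
\]
Since $P_0\le K$, we have $\kappa+M_j/2\in\overline\Gamma_j$. Expanding around this point by \eqref{binom}, and then using Lemma \ref{alg} (1), we obtain $S_j>0$ and
\begin{equation}\label{dom}
|H_i(\kappa+t)|\le H_i(\kappa+M_j)\le2^nS_j\qquad(i\le j,\ 0\le t\le M_j).
\end{equation}

\emph{Step 1.} Let $j>k$. By \eqref{binom}, \eqref{mink} and \eqref{dom},
\begin{equation}\label{shift}
\Big|\int_\Sigma vH_j(\kappa+t)\Big|\le C(1+t)^n\int_\Sigma S_{j-1},\qquad t\ge0 .
\end{equation}
Also $\int S_k\le C$, by \eqref{mink} and \eqref{K}. Taking $t=M_j$ in \eqref{shift}, we get by induction
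\begin{equation}\label{Sj}
\int_\Sigma S_j\le C(M_k\cdots M_j)^n .
\end{equation}

\emph{Step 2.} We claim that for $k<j\le n$, at every point,
\begin{equation}\label{point}
H_j(\kappa+M_{j-1})+\tau_jS_{j-1}\le CM_{j-1}S_{j-1}+C\Theta .
\end{equation}
Write $M=M_{j-1}$ and $q=q_j(\kappa+M)$. The left side is $(q+\tau_j)S_{j-1}$. Note that $\kappa+M\in\Gamma_{j-1}$, and that $\kappa+M\in\Gamma_j$ if $q>0$. There are four cases.
\begin{itemize}
\item If $\tau_j>M$, then $q_j(\kappa+\tau_j)=0$, and Lemma \ref{alg} (1) gives $q+\tau_j\le M$.
\item If $0<\tau_j\le M$, then $\kappa\notin\Gamma_j$, and Lemma \ref{alg} (2) gives $q\le jM$.
\item If $\tau_j=0$ and $G\ge\frac1{2K}$, then $q\le j(M+2K)$. Otherwise $\kappa-2K\in\Gamma_j\subset\Gamma_k$ by Lemma \ref{alg} (2), and then $1/G>2K$ by Lemma \ref{alg} (1).
\item If $\tau_j=0$ and $G<\frac1{2K}$, then \eqref{K} gives $1\le2KP_0=2K\sum_{i>j}\tau_i/L_i$. By \eqref{dom}, $|H_j(\kappa+M)|\le2^nS_{i-1}$ for all $i>j$. So the left side of \eqref{point} is at most $2^{n+1}K\Theta$.
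\end{itemize}
This proves the claim.

\emph{Step 3.} Multiply \eqref{point} by $v$ and integrate. By \eqref{shift} and \eqref{Sj},
\[
\int_\Sigma\tau_jS_{j-1}\le C(M_k\cdots M_{j-1})^{2n}+C\int_\Sigma\Theta .
\]
Divide by $L_j$ and sum over $j$:
\[
\int_\Sigma\Theta\le C\sum_{j=k+1}^n\frac{(M_k\cdots M_{j-1})^{2n}}{L_j}+C\Big(\sum_{j=k+1}^n\frac1{L_j}\Big)\int_\Sigma\Theta .
\]
The $j$-th numerator involves only the $L_i$ with $i<j$. We can therefore choose $L_{k+1},\dots,L_n$, one after another, so that \eqref{Lj} holds and $\int_\Sigma\Theta\le\eps$.

Where $H_{k+1}>0$ we have $\tau_{k+1}=0$. So \eqref{dom} gives $P_0H^+_{k+1}\le2^n\Theta$. By \eqref{K} and Newton's inequality,
\[
H_{k+1}^+\le K(G+P_0)H^+_{k+1}\le K(H_k+2^n\Theta).
\]
Hence $\int P_0H^+_{k+1}\le2^n\eps$ and $\int H^+_{k+1}\le C$. Since $P\le P_0+2\eps$, the proof is complete.
\end{proof}

\subsection{Approach to a cap}

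\begin{prop}\label{osc}
For each $\eta\in(0,1)$ there is $T$, depending only on $\Sigma_0$ and $\eta$, with the following property. Every solution on $[0,T]$ which satisfies the conclusions of Proposition \ref{C1} has $\operatorname{osc}\varphi(\cdot,t)<\eta$ for some $t\in[0,T]$.
\end{prop}

\begin{proof}
Let $\lambda=\lambda(e^\varphi)$. Since $P>0$ and $G\ge1/H_1\ge(2\lambda-H_1)/\lambda^2$, we have $\p_t\varphi\ge-1$ and
\[
\p_t\varphi\ge\frac{\ell\,(2\lambda-H_1)}{\lambda^2v}-1 .
\]
The right side is a quasilinear elliptic operator in $\varphi$ which vanishes on constants. Proposition \ref{C1} bounds $\varphi$ and $|d\varphi|$. Therefore
\begin{equation}\label{super}
\p_t\varphi\ge A^{ij}\varphi_{ij}-C|d\varphi|\quad\text{on }\cC,
\end{equation}
where $C$ and the ellipticity constants of $A^{ij}$ depend only on $\Sigma_0$.

Suppose that $\operatorname{osc}\varphi(\cdot,t_0)\ge\eta$. Put $m=\min\varphi(\cdot,t_0)$ and $t_1=t_0+\eta/4$. Then $\varphi\ge m+\eta/4$ on $O\times[t_0,t_1]$ for some ball $O$ compactly contained in the interior of $\cC$. The ball can be taken from a finite family which depends only on $\Sigma_0$ and $\eta$. Choose a smooth $b:\cC\to[0,1]$ with $b=0$ on $\p\cC$ and $db\ne0$ outside $O$, and set
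\[
\psi=m+\delta\big(e^{N(b+12(t-t_0)/\eta)}-e^{2N}\big),\qquad \delta=\tfrac\eta4e^{-4N}.
\]
For large $N$, the function $\psi$ satisfies the strict reverse of \eqref{super} outside $O$. We have $\psi<\varphi$ at $t=t_0$ and on $O\times[t_0,t_1]$. A first contact on $\p\cC$ is impossible: there $d\varphi=0$ by \eqref{tangent}, while $\psi$ increases strictly in the inward direction. So $\psi<\varphi$ up to time $t_1$, and
\[
\min\varphi(\cdot,t_1)\ge m+\delta(e^{3N}-e^{2N}).
\]
The gain depends only on $\Sigma_0$ and $\eta$. Since $\min\varphi$ is non-decreasing and at most $\log R_1$, it can occur only a bounded number of times.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmF}}]
Given $\eta$, take $T$ from Proposition \ref{osc} and then $K$ from Proposition \ref{speed}. Take $\eps$ so small that the a priori estimates hold and $C(n,K)\eps T\le\eta$. Finally take the $L_j$ from Proposition \ref{key}. By Proposition \ref{C2} the flow exists on $[0,T]$. Let $\Sigma'=\Sigma_t$, with $t$ given by Proposition \ref{osc}. Then (1) holds by Proposition \ref{C1}, and (2) follows from Propositions \ref{mono} and \ref{key}.
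\end{proof}

\section{The Alexandrov-Fenchel inequalities}\label{sec4}

Let $\kappa^e_i$ and $v^e$ be the Euclidean principal curvatures and support function of a hypersurface in $\mathbb B^{n+1}$. Its hyperbolic principal curvatures are
\begin{equation}\label{conf}
\kappa_i=\tfrac12(1-|x|^2)\kappa_i^e+v^e .
\end{equation}

\begin{proof}[\textbf{Proof of Theorem \ref{thmH}}]
Suppose first that $\Sigma$ is strictly $k$-convex. Combine Theorem \ref{thmF} with Proposition \ref{semi}, and let $\eta\to0$ along a sequence for which $r$ converges. We obtain $r_*\in[r_0,R_1]$ such that
\begin{equation}\label{rstar}
\cA_{k+1}(\wh\Sigma)\ge f_{k+1}(r_*),\qquad \cA_l(\wh\Sigma)\le f_l(r_*)\quad(1\le l\le k).
\end{equation}
In general, consider the dilations $t\Sigma$ with $t>1$ close to $1$. By \eqref{conf} their principal curvatures are
\[
\alpha\kappa_i+(t-\alpha)v^e,\qquad \alpha=\frac{1-t^2|x|^2}{t(1-|x|^2)}\in(0,1).
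\]
So they are strictly $k$-convex. They satisfy \eqref{cond} with $tR$ in place of $R$, and $r_0$, $R_1$ can be taken independent of $t$. Letting $t\to1$ gives \eqref{rstar} for $\Sigma$.

We have $\cA_1(\wh\Sigma)>0$, because the nearest point projection onto $\cH$ does not increase area. For $2\le l\le k$, \eqref{rstar} with $l-1$ in place of $k$ gives $\cA_l(\wh\Sigma)>0$. Hence $r_l=f_l^{-1}(\cA_l(\wh\Sigma))$ is defined and $r_l\le r_*$. This proves \eqref{AFH}.

Spherical caps give equality, by the invariance of the $\cA_j$ under isometries of $\cH^+$. Conversely, suppose that equality holds for some $l$. The inequalities of lower order give $r_l\le r_k$, so equality holds for $l=k$. Let
\[
\Sigma_+=\{H_k>0\}=\{\kappa\in\Gamma_k\}.
\]
This set is open. It is not empty, since \eqref{mink} gives $\int H_j>0$ for $j\le k$ by induction. Small variations compactly supported in $\Sigma_+\setminus\p\Sigma$ preserve the hypotheses of the theorem, with a slightly larger $R$. So the first variation of $\cA_{k+1}-f_{k+1}\circ f_k^{-1}(\cA_k)$ vanishes for them. By Proposition \ref{known} (4), there is a constant $\lambda>0$ with
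\[
H_{k+1}=\lambda H_k\quad\text{on }\Sigma_+ .
\]
Newton's inequalities then give $H_k\ge\lambda H_{k-1}$ and $H_k\ge\lambda^k$ on $\Sigma_+$. Thus $\Sigma_+$ is also closed, and $\Sigma_+=\Sigma$. By \eqref{mink},
\[
\int_\Sigma\ell(H_k-\lambda H_{k-1})=\int_\Sigma v(H_{k+1}-\lambda H_k)=0 .
\]
Hence $H_k^2=H_{k-1}H_{k+1}>0$ everywhere. Therefore $\Sigma$ is umbilical, and it is a spherical cap.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thmE} and Corollary \ref{cor}}]
For small $\delta>0$, regard $\delta\Sigma$ as a hypersurface in $\cH^+$. It is star-shaped with contact angle $\theta$, and it is $k$-convex by \eqref{conf}. It lies in $\wh{\cC_R}$ with $R=O(\delta)$, so $\beta_R\to\infty$. On the other hand $(\ell-\ell_0)/v=O(\delta)$ by \eqref{m}. Thus Theorem \ref{thmH} applies. By \eqref{defA}, as $\delta\to0$ and $r\to0$,
\[
(2\delta)^{j-n-1}\cA_j(\wh{\delta\Sigma})\to\cV_j(\wh\Sigma),\qquad (2r)^{j-n-1}f_j(r)\to b_\theta .
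\]
So \eqref{AFH} yields \eqref{AFE} for $1\le l\le k$. The case $l=0$ follows from the case $l=1$ and the capillary isoperimetric inequality $\cV_1/b_\theta\ge(\cV_0/b_\theta)^{n/(n+1)}$; see \cite[Chapter 19]{Maggi}.

In the Euclidean half-space the first variation formula of Proposition \ref{known} (4) holds for the $\cV_j$, and \eqref{mink} holds with $v=\la x,\nu\ra$ and $\ell=1-\cos\theta\,\nu_{n+1}$; see \cite{WWX1}. The preceding argument for the equality case therefore applies without change. Corollary \ref{cor} is the case $k=2$, $l=1$.
\end{proof}

We end with a remark on what is not proved here.

\begin{rem}
Condition \eqref{cond} is used only in Proposition \ref{C1}. It is a real restriction: a cap $\cC_{\theta,R}$ satisfies it exactly when $(1+\cos\theta)R^2\sin^2\theta<1$. So Theorem \ref{thmH} does not settle \eqref{AFH} for all convex, or all star-shaped $k$-convex, capillary hypersurfaces in $\HH^{n+1}$. The assumption $\theta\le\frac\pi2$ provides the signs in \eqref{bdryh} and \eqref{normal}, and we do not know whether Theorem \ref{thmE} holds for obtuse angles when $k\ge2$. Whether the unmodified flow stays smooth up to the boundary for $k$-convex initial data with $2\le k\le n-1$ is also left open.
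\end{rem}

\end{document}
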